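\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\x}{\mathrm X}
\newcommand{\g}{\mathbf g}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSEP}{\mathrm{MSEP}}
\newcommand{\RSS}{\mathrm{RSS}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Sharp estimation of Gaussian graphs by aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ independent copies of a centered Gaussian vector in $\R^p$ and
estimate the regression of each coordinate on the others. For an arbitrary
collection of candidate graphs, we build an estimator which fulfills a
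non-asymptotic oracle inequality with leading constant one. The inequality
holds for every positive definite covariance matrix, has no residual term
depending on this matrix, and allows degrees proportional to $n$. Its exponent
is optimal: the normalized minimax risk $\RR$ over the graphs of degree at most
$D$ satisfies $\log(1+\RR)\sim 2D\log(p/D)/(n-D)$ when $n$ and $p/D$ tend to
infinity and $D/n$ stays away from one. In particular, $\RR$ tends to
$e^\alpha-1$ when $2D\log(p/D)/n$ tends to $\alpha$. The same formulas hold for
sparse linear regression on a Gaussian design with unknown covariance and
unknown noise level.
\end{abstract}

\section{Introduction}

Let $\x=(\x^{(1)},\ldots,\x^{(p)})^T$ have law $\NN(0,C)$, where $C$ is an
unknown positive definite matrix. Regressing $\x^{(j)}$ on the other
coordinates gives a vector of coefficients $\theta^{(j)}\in\R^p$, with
$\theta^{(j)}_j=0$, and a residual variance $\sigma_j^2$. The non-zero entries
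of the matrix $\theta=[\theta^{(1)},\ldots,\theta^{(p)}]$ are the edges of the
graph $\g$ of conditional dependences, so these regressions are a standard
route to network inference~\cite{MB}. We observe independent copies
$X_1,\ldots,X_n$ of $\x$, and $p$ may be much larger than $n$. An estimator
$\hat\theta$ is always a $p\times p$ matrix with null diagonal. Its risk is the
mean square error of prediction
$$\MSEP(\hat\theta)=\E\big[\|C^{1/2}(\hat\theta-\theta)\|^2\big],$$
where $\|\cdot\|$ is the Euclidean or Frobenius norm.

Giraud~\cite{G08} selects a graph in a collection $\M$ by penalized least
squares. His Theorem~1 requires $p>n\ge3$ and the following condition on the
largest degree $D_\M$ of a candidate graph:
\begin{equation}\label{oldcond}
1\le D_\M\le\eta\,\frac{n}{2(1.1+\sqrt{\log p})^2}\quad\text{for some }\eta<1.
\end{equation}
It bounds the MSEP of a truncated version of the selected estimator by
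$K(K-1)^{-1}(1-\sqrt\eta)^{-4}$ times the best trade-off between bias and
penalty, plus a term of order $n^{-1}\log(n)\sum_j\sigma_j^2$ and a residual
term which involves the extreme eigenvalues of $C$. Here $K>1$ is a tuning
parameter, and a vertex $j$ of degree $d$ is charged about
$2K\sigma_j^2d\log(p)/n$. Verzelen~\cite{V10} and Giraud, Huet and
Verzelen~\cite{GHV} dispense with the truncation. Their inequalities keep a
condition on the degree, a leading constant larger than one, and a residual
term proportional to the unconditional variances, which can be arbitrarily
larger than the $\sigma_j^2$.

Oracle inequalities with leading constant one usually come from aggregation.
For a fixed design, see Leung and Barron~\cite{LB}, Rigollet and
Tsybakov~\cite{RT} or Bellec~\cite{Be}. For a random design, the bounds in
expectation that we know of either assume boundedness or have a remainder
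depending on the scale of the problem; see Juditsky {\it et al.}~\cite{JRT},
Gerchinovitz~\cite{Ge} and H{\o}gsgaard {\it et al.}~\cite{HRW}.
Mendelson~\cite{Me} handles unbounded classes, with bounds in probability and
unspecified constants.

More is known for a single regression with $D$ non-zero coefficients, a
Gaussian design and unit noise variance. Set $\alpha=2D\log(p/D)/n$.
Verzelen~\cite{V12} places the minimax prediction risk, for the worst
covariance, between two quantities of the form $c_1\alpha e^{c_2\alpha}$ with
unspecified constants. For an isotropic design and $\alpha\to0$, Su and
Cand\`es~\cite{SC} (in probability) and Guo {\it et al.}~\cite{GGWM} (in
expectation) prove that the minimax risk is equivalent to $\alpha$. Reeves, Xu
and Zadik~\cite{RXZ} consider an isotropic design and a uniformly drawn binary
signal. When $D\le p^{1/2-\delta}$ and the signal to noise ratio $P$ is large
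enough, they show that recovery switches from impossible to almost perfect at
$n=2D\log(p/D)/\log(1+P)$, that is at $P=e^\alpha-1$; see also Luneau {\it et
al.}~\cite{LBM}.

We show in this paper that no signal and no covariance matrix is asymptotically
harder than this last example, even when the covariance, the noise level and
the sparsity are unknown. Our main result is an oracle inequality. Roughly, it
says that we predict $\x^{(j)}$ with an error at most
$$\exp\Big(\frac{2d\log(p/d)}{n-d}\Big)$$
times the error of the best predictor based on $d$ other variables, for all $d$
at once. Condition~\eqref{oldcond}, the leading constant, the $\log n$ term and
the residual term of~\cite{G08} all disappear. A matching lower bound then
identifies the limit $e^\alpha-1$ of the minimax risk for finite $\alpha$, and
its exact exponent when $\alpha\to\infty$. To our knowledge, the sharp upper
bound is new for $\alpha>0$ even when the design is isotropic, and it is new
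for arbitrary covariances even when $\alpha\to0$. Our estimator differs from
that of~\cite{G08}: it combines a bounded number of candidate neighborhoods
instead of selecting one.

Section~\ref{procedure} presents the estimator. The risk bounds and their
optimality are the subject of Section~\ref{perf}. Section~\ref{conclusion}
lists what remains open, and the proofs are gathered in Section~\ref{proofs}.

\subsection*{A few notations}

A graph $m$, directed or not, is described by its neighborhoods
$m_j\subset\{1,\ldots,p\}\setminus\{j\}$, and $\deg(m)=\max_j|m_j|$. We write
$\ee_1,\ldots,\ee_p$ for the canonical basis of $\R^p$, and we set
$\langle u,v\rangle_C=u^TCv$ and $|v|_C^2=v^TCv$. For any $b\in\R^p$ with
$b_j=0$,
\begin{equation}\label{pyth}
|\ee_j-b|_C^2=\sigma_j^2+\|C^{1/2}(b-\theta^{(j)})\|^2.
\end{equation}
For a set $S$ not containing $j$, we put
$\sigma_{j,S}^2=\mathrm{Var}(\x^{(j)}\mid\x^{(i)},\,i\in S)$. By convention,
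$d\log(ep/d)=0$ when $d=0$.

\section{Estimation procedure}\label{procedure}

The columns of $\theta$ are estimated separately. For each of them, the first
part of the sample provides a probability distribution on sparse predictors.
The last observations are used to combine a few predictors drawn from it.

\subsection{Collection of graphs and weights}

Let $\M$ be a collection of graphs and $D_\M=\max_{m\in\M}\deg(m)$. Among the
matrices whose $j$th column is supported by $m_j$ for every $j$, let $\theta_m$
be the one minimizing $\|C^{1/2}(\theta-\cdot)\|$. Thus
$$\|C^{1/2}(\theta-\theta_m)\|^2=\sum_{j=1}^p(\sigma_{j,m_j}^2-\sigma_j^2).$$
We set $\M_j=\{m_j:\ m\in\M\}\cup\{\emptyset\}$ and we choose finite weights
$\Delta_j(S)$ with $\sum_{S\in\M_j}e^{-\Delta_j(S)}\le1$. One can always take
\begin{equation}\label{default}
\Delta_j(S)=\log\binom{p-1}{|S|}+(|S|+1)\log2.
\end{equation}
The procedure depends on two integers $r$ and $\ell$ such that
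\begin{equation}\label{cond}
r\ge2,\qquad\ell\ge2r+6,\qquad D_\M\le n-2\ell-20.
\end{equation}
Throughout the paper, $\tau=1-1/r$ and $f_s(y)=s^{-1}\exp(-y^2/(2s^2))$.

\subsection{Collection of predictors}\label{stage1}

We fix a vertex $j$ and mostly drop it from the notation. In view
of~\eqref{pyth}, we look for a point with small norm $|\cdot|_C$ in the
hyperplane $H=\{v\in\R^p:\ v_j=1\}$.

A set $S\in\M_j$ of cardinality $d$ is called \emph{active} at time $t$ when
$t\ge\ell+d$. In this case, we regress the $j$th variable on the variables in
$S$, using $X_1,\ldots,X_t$. Let $\hat b_{t,S}\in\R^S$ be the least squares
coefficients, $R_{t,S}$ the residual sum of squares and $\Phi_{t,S}$ the
(unnormalized) Gram matrix of the regressors. We define $\nu_{t,S}$ as the law
of the pair $(v,s)\in H\times(0,\infty)$ generated by
\begin{equation}\label{nu}
s^{-2}\sim\mathrm{Gamma}\Big(\frac{\tau(t-d)}2,\frac{\tau R_{t,S}}2\Big),\qquad
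b\mid s\sim\NN\Big(\hat b_{t,S},\frac{s^2}\tau\Phi_{t,S}^{-1}\Big),\qquad
v=\ee_j-\sum_{i\in S}b_i\ee_i,
\end{equation}
where the Gamma law is given by its shape and its rate. For $S=\emptyset$, we
have $v=\ee_j$ and we set $\det\Phi_{t,S}=1$.

These laws are mixed with weights computed recursively from
$\pi_\ell(S)=e^{-\Delta_j(S)}$. For $t=\ell,\ldots,n-\ell-1$, we set
$$\mu_t=\frac{\sum_{S\text{ active}}\pi_t(S)\,\nu_{t,S}}{\sum_{S\text{ active}}\pi_t(S)},\qquad
q_{t,S}=\int f_s(v^TX_{t+1})^\tau\,d\nu_{t,S},\qquad
q_t=\int f_s(v^TX_{t+1})^\tau\,d\mu_t,$$
and
\begin{equation}\label{update}
\pi_{t+1}(S)=\begin{cases}\pi_t(S)\,q_{t,S}/q_t&\text{if $S$ is active at time $t$,}\\
\pi_t(S)&\text{otherwise.}\end{cases}
\end{equation}
The empty set is always active, so $\mu_t$ is well defined. It depends on
$X_1,\ldots,X_t$ only. The output of this first stage is the probability
measure
$$\bar\mu=\frac1{n-2\ell}\sum_{t=\ell}^{n-\ell-1}\mu_t.$$

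\subsection{Aggregation procedure}

Let $\rho$ be the law of the affine hull of $r$ points $v_1,\ldots,v_r$ drawn
independently from $\bar\mu$. For an affine subspace $A$ of $H$, we set
$$\RSS(A)=\min_{u\in A}\sum_{i=n-\ell+1}^n(u^TX_i)^2$$
and we write $\hat u_A$ for the minimizer. We draw $\hat A$ from the
probability measure proportional to
\begin{equation}\label{tilt}
\RSS(A)^{-1}\,\rho(dA)
\end{equation}
and we define $\hat\theta^{(j)}=\ee_j-\hat u_{\hat A}$.

The support of $\hat\theta^{(j)}$ lies in a union of $r$ elements of $\M_j$, so
the directed graph of $\hat\theta$ has degree at most $rD_\M$. A non-randomized
estimator is obtained by averaging $\hat\theta$ given the data. By Jensen's
inequality it obeys the same risk bounds, but it need not be sparse.

\subsubsection*{Origin of the ingredients}

Averaging posterior distributions over time is the progressive mixture rule of
Barron~\cite{Ba}, Catoni~\cite{Ca} and Yang~\cite{Ya}. Tempered likelihoods are
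studied for instance by Zhang~\cite{Zh}, and the use of a training sample to
make a prior proper is classical~\cite{BP}. The update~\eqref{update} is the
rule of Freund {\it et al.}~\cite{FSSW} for sleeping experts. Replacing a
mixture by a few draws goes back to Maurey~\cite{Pi}. Refitting on the hull of
preselected predictors appears in~\cite{Au,LM,GL}.

What we add is the link $\tau=1-1/r$ between the temperature and the number of
draws, together with the reweighting~\eqref{tilt}. With this link, one and the
same quadratic form controls the logarithmic loss of a tempered mixture
(Lemma~\ref{gauss}) and the harmonic mean of the best prediction error in the
hull of $r$ draws (Lemma~\ref{hull}). The reweighting turns this harmonic mean
into an expectation (Lemma~\ref{refit}). No restricted isometry property is
needed, which is why Condition~\eqref{oldcond} plays no role.

\section{The main result}\label{perf}

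\begin{theorem}\label{main}
Assume that~\eqref{cond} holds and set, for $S\in\M_j$,
$$x_j(S)=\frac{2\Delta_j(S)+(|S|+2)\log(en/\ell)+13}{(1-1/r)(n-2\ell-|S|)}+\frac{3(r+3)}\ell.$$
Then, for every positive definite matrix $C$ and every $j\in\{1,\ldots,p\}$,
\begin{equation}\label{column}
\sigma_j^2+\E\big[\|C^{1/2}(\hat\theta^{(j)}-\theta^{(j)})\|^2\big]
\le\min_{S\in\M_j}\sigma_{j,S}^2\,e^{x_j(S)}.
\end{equation}
Consequently,
\begin{equation}\label{oracle}
\MSEP(\hat\theta)\le\min_{m\in\M}\bigg\{\|C^{1/2}(\theta-\theta_m)\|^2
+\sum_{j=1}^p\sigma_{j,m_j}^2\big(e^{x_j(m_j)}-1\big)\bigg\}.
\end{equation}
\end{theorem}

Taking $r$ large and $\ell$ close to $n/r$ gives a bound which can be compared
term by term with Theorem~1 in~\cite{G08}.

\begin{corollary}\label{cor}
For any $K>1$ and $\delta\in(0,1)$, there exist constants $n_0$ and $c$,
depending on $K$ and $\delta$ only, with the following property. Set
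$$y(d)=\frac{2Kd\log(ep/d)+c\,(d+1)}{n-d}.$$
Assume either that $n\ge n_0$ and $D_\M\le(1-\delta)n$, or that $p>n\ge3$
and~\eqref{oldcond} holds. Then there is an estimator $\hat\theta$ such that,
for every positive definite matrix $C$,
\begin{equation}\label{oracle2}
\MSEP(\hat\theta)\le\min_{m\in\M}\bigg\{e^{y(\deg(m))}\|C^{1/2}(\theta-\theta_m)\|^2
+\sum_{j=1}^p\big(e^{y(|m_j|)}-1\big)\sigma_j^2\bigg\}.
\end{equation}
For $n\ge n_0$, it is the estimator of Section~\ref{procedure}, tuned in such a
way that $x_j(S)\le y(|S|)$.
\end{corollary}

Under Condition~\eqref{oldcond}, $y(d)$ is bounded and $e^{y(d)}-1$ is of order
$(1+d\log(ep/d))/n$. For a graph $m$ of degree $d$ with $d\log(ep/d)=o(n)$, the
factor in front of the bias tends to one, whatever the degree of the other
candidates. If moreover $p/d\to\infty$, a vertex of degree $d\ge1$ is charged
$(2K+o(1))\sigma_j^2d\log(p/d)/n$, with $K$ as close to one as we wish. In the
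bound of~\cite{G08}, the constant which corresponds to $2K$ is at least
$2K^2/(K-1)\ge8$.

\subsection{Can the exponent be improved?}\label{optimal}

For $1\le D\le p-1$, we consider the normalized minimax risk
$$\RR(n,p,D)=\inf_{\hat\theta}\ \sup_{C:\ \deg(\g)\le D}\ \frac{\MSEP(\hat\theta)}{\sum_j\sigma_j^2}.$$
We compare it with the minimax risk of a regression in which the law of the
design and the noise level are known. Let $Y=Z\beta+\xi$, where the entries of
$Z\in\R^{n\times(p-1)}$ and $\xi\in\R^n$ are independent standard Gaussian
variables. We set
$$\RR_0(n,p,D)=\inf_{\hat\beta}\sup_\beta\E\big[\|\hat\beta(Y,Z)-\beta\|^2\big],$$
where $\beta$ ranges over the vectors with at most $D$ non-zero coordinates.

\begin{proposition}\label{lower}
We have $\RR\ge\RR_0$. Furthermore, let $B=\lfloor(p-1)/D\rfloor$ and
$0<\eps<1/3$.
\begin{enumerate}
\item[(i)] If $B^{\eps^4}\ge2/\eps^2$, then
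$\RR_0\ge(1-3\eps)\big(B^{2(1-\eps)D/n}-1\big)$.
\item[(ii)] If $D\le n-2$ and $D\log B\ge4n/\eps$, then
$\RR_0\ge\frac{\eps^3}{128}\,B^{2(1-\eps)D/(n-D)}$.
\end{enumerate}
\end{proposition}

The threshold in (i) is the one found by Reeves {\it et al.}~\cite{RXZ}. We
give a direct proof, because we need it for all signal to noise ratios and
without the restriction $D\le p^{1/2-\delta}$. Together with
Corollary~\ref{cor}, the proposition determines the minimax risk.

\begin{theorem}\label{minimax}
Assume that $n\to\infty$, $p/D\to\infty$ and $\limsup D/n<1$, where $D\ge1$ may
be bounded or not. Then
\begin{equation}\label{exact}
\log\big(1+\RR(n,p,D)\big)\sim\frac{2D\log(p/D)}{n-D}.
\end{equation}
In particular, if $D\log(p/D)/n$ remains bounded, then
$$\RR(n,p,D)\sim\exp\Big(\frac{2D\log(p/D)}n\Big)-1.$$
Both statements also hold for $\RR_0$.
\end{theorem}

The estimator which attains~\eqref{exact} up to the factor $K$ does not depend
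on $D$. The theorem also tells what happens around the
boundary~\eqref{oldcond}. Consistent estimation requires $D\log(p/D)=o(n)$, but
the minimax risk has no singularity at $2D\log(p/D)=n$, where it tends to
$e-1$.

Finally, consider a $D$-sparse regression on $p-1$ centered Gaussian
covariates, with unknown positive definite covariance $\Sigma$ and unknown
noise variance $\sigma^2$. Its minimax risk for the loss
$\|\Sigma^{1/2}(\hat\beta-\beta)\|^2/\sigma^2$ is at least $\RR_0$.
By~\eqref{column}, it is at most $e^{y(D)}-1$. Hence Theorem~\ref{minimax}
holds for this risk too.

\subsection{Can we select a single graph?}

An estimator supported by one candidate graph cannot fulfill~\eqref{column} in
general. This obstruction is well known in aggregation, see e.g.~\cite{JRT},
and we recall the argument in our setting. Let
$\M_1=\{\emptyset,\{2\},\{3\}\}$ and
$$\x^{(1)}=(1+h)\x^{(2)}+(1-h)\x^{(3)}+\xi,\qquad h=\pm\frac1{4\sqrt n},$$
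where $\xi,\x^{(2)},\ldots,\x^{(p)}$ are independent standard Gaussian
variables. The Kullback divergence between the two laws of the sample is
$4nh^2=1/4$. By Pinsker's inequality, any selection rule misses the best
neighborhood with probability at least $1/4$ under one of them. A miss costs at
least $4|h|=n^{-1/2}$. The left-hand side of~\eqref{column} then exceeds
$\min_S\sigma_{1,S}^2$ by at least $1/(4\sqrt n)$. In contrast,
Theorem~\ref{main} with $\Delta_1=\log3$, $r=2$ and $\ell=\lceil n/4\rceil$
gives an excess $O(1/n)$.

\section{Conclusion}\label{conclusion}

Combining a bounded number of candidate neighborhoods yields an oracle
inequality with leading constant one and with the optimal exponent, uniformly
over all covariance matrices.

The result is a statistical one. Like an exhaustive selection, the procedure
visits every candidate neighborhood. We have not optimized the lower order
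terms, and we make no claim about numerical performance on small samples. Also,
the inequality $\RR\ge\RR_0$ uses matrices $C$ for which one conditional
variance dominates the others. If the $\sigma_j^2$ are constrained to be equal,
the symmetry of $\g$ might allow a smaller MSEP, and we leave this question
open. The exact minimax risk is not determined here when $p/D$ is bounded or
when $D/n\to1$.

\section{Proofs}\label{proofs}

We use the following classical facts; see~\cite{An}, Chapters 5, 7 and 8, for
the first two.
\begin{enumerate}
\item[(F1)] Regress a standard Gaussian vector of $\R^\ell$ on an independent
$\ell\times d$ standard Gaussian matrix, with $1\le d<\ell$. The residual sum
of squares has law $\chi^2(\ell-d)$ and is independent of the vector $\hat b$
of coefficients. Moreover, $(1+\|\hat b\|^2)^{-1}$ has law
$\mathrm{Beta}((\ell-d+1)/2,d/2)$.
\item[(F2)] Let $\Phi$ and $\Phi'$ be independent $d\times d$ Wishart matrices
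with the same non-singular scale and with $t\ge d$ and $k\ge1$ degrees of
freedom. Then $\det\Phi/\det(\Phi+\Phi')$ is distributed as a product of
independent $\mathrm{Beta}((t-i+1)/2,k/2)$ variables, $i=1,\ldots,d$. When the
scale is the identity, $\det\Phi$ is distributed as a product of independent
$\chi^2(t-i+1)$ variables, $i=1,\ldots,d$.
\item[(F3)] For $y>0$, we have $(\log\Gamma)'(y)\ge\log y-1/y$.
\end{enumerate}
We also make repeated use of the concavity inequality
\begin{equation}\label{amgm}
1-\lambda+\lambda y\ge y^\lambda,\qquad y>0,\quad 0\le\lambda\le1.
\end{equation}

\subsection{Three lemmas}

The vertex $j$ is fixed. Note that $|v|_C\ge\sigma_j>0$ on $H$. For $v\in H$,
$|z|_C=1$, a probability measure $\mu$ on $H$ and an affine subspace $A$ of
$H$, we set
$$Q_z(v)=\tau\langle v,z\rangle_C^2+(1-\tau)|v|_C^2,\qquad
h(\mu)=\min_{|z|_C=1}\int\frac{d\mu(v)}{Q_z(v)},\qquad
L(A)=\min_{u\in A}|u|_C^2.$$
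The integrand is bounded by $r/\sigma_j^2$ and continuous in $z$, so the
minimum defining $h(\mu)$ is attained and positive. For a measure on pairs
$(v,s)$, we apply $h$ to the law of $v$. Being a minimum of linear functionals,
$h$ is concave.

\begin{lemma}\label{gauss}
For any $v\in H$, $s>0$ and $|z|_C=1$,
$$\E\Big[f_s(v^T\x)^\tau\,e^{\tau(z^T\x)^2/2}\Big]\le Q_z(v)^{-\tau/2}.$$
\end{lemma}

\begin{proof}
Write $z^T\x=g$ and $v^T\x=ag+bg'$, where $g$ and $g'$ are independent standard
Gaussian variables. Then $a=\langle v,z\rangle_C$ and $a^2+b^2=|v|_C^2$, so
that $Q_z(v)=a^2+(1-\tau)b^2$. The expectation is a Gaussian integral, equal to
$s^{-\tau}(\det M)^{-1/2}$, where $M$ is the positive definite matrix
$$M=\begin{pmatrix}1-\tau+\tau a^2/s^2&\tau ab/s^2\\ \tau ab/s^2&1+\tau b^2/s^2\end{pmatrix}.$$
By~\eqref{amgm}, $\det M=1-\tau+\tau Q_z(v)/s^2\ge(Q_z(v)/s^2)^\tau$.
\end{proof}

\begin{lemma}\label{hull}
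Let $A$ be the affine hull of $r$ independent points $v_1,\ldots,v_r$ with law
$\mu$ on $H$. Then $\E[1/L(A)]\ge h(\mu)$.
\end{lemma}

\begin{proof}
For real numbers $a_1,\ldots,a_r$ with sum $a$, we have
$|\sum_ia_iv_i|_C^2\ge a^2L(A)$. Hence
\begin{equation}\label{dual}
\frac1{L(A)}\ge2a-a^2L(A)\ge2\sum_ia_i-\Big|\sum_ia_iv_i\Big|_C^2.
\end{equation}
Let $u$ be the minimizer on $\R^p$ of the strictly convex quadratic function
$$F(u)=\frac{|u|_C^2}\tau+r\int\frac{(1-\langle u,v\rangle_C)^2}{|v|_C^2}\,d\mu(v),$$
and set $\varphi(v)=r(1-\langle u,v\rangle_C)/|v|_C^2$. Both $\varphi(v)$ and
$\varphi(v)v$ are bounded on $H$. The first order condition reads
$\int\varphi(v)v\,d\mu=u/\tau$. The second term of $F(u)$ is therefore
$$\frac1r\int\varphi(v)^2|v|_C^2\,d\mu=\int\varphi(v)(1-\langle u,v\rangle_C)\,d\mu
=\int\varphi\,d\mu-\frac{|u|_C^2}\tau,$$
which shows that $\int\varphi\,d\mu=F(u)$. We now take $a_i=\varphi(v_i)/r$
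in~\eqref{dual}. Since $r(r-1)/r^2=\tau$, independence gives
$$\E\Big[\frac1{L(A)}\Big]\ge2\int\varphi\,d\mu-\tau\Big|\int\varphi(v)v\,d\mu\Big|_C^2
-\frac1r\int\varphi(v)^2|v|_C^2\,d\mu=2F(u)-F(u)=F(u).$$
Finally, write $u=\lambda z$ with $|z|_C=1$. By the Cauchy--Schwarz inequality,
$$1=\big(\lambda\langle z,v\rangle_C+1-\langle u,v\rangle_C\big)^2
\le\bigg(\frac{\lambda^2}\tau+r\,\frac{(1-\langle u,v\rangle_C)^2}{|v|_C^2}\bigg)Q_z(v).$$
Dividing by $Q_z(v)$ and integrating, we get $F(u)\ge h(\mu)$.
\end{proof}

\begin{lemma}\label{refit}
Let $\rho$ be a fixed probability measure on the affine subspaces of $H$ of
dimension at most $a$. Compute $\RSS(A)$ and $\hat u_A$ from $\ell\ge a+5$
independent copies of $\x$, and draw $\hat A$ according to~\eqref{tilt}. Then
$$\E\big[|\hat u_{\hat A}|_C^2\big]\le\Big(\frac\ell{\ell-a-4}\Big)^2
\bigg(\int\frac{\rho(dA)}{L(A)}\bigg)^{-1}.$$
\end{lemma}

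\begin{proof}
Fix $A$, of dimension $d\le a$. Let $u_0$ be its point of minimal norm and
$u_1,\ldots,u_d$ an orthonormal basis of its direction, both for
$\langle\cdot,\cdot\rangle_C$. The variables
$u_0^T\x/\sqrt{L(A)},u_1^T\x,\ldots,u_d^T\x$ are independent and standard
Gaussian. Set $\kappa_A=\RSS(A)/L(A)$ and $\omega_A=|\hat u_A|_C^2/L(A)$. In the
notation of (F1), $\kappa_A$ is the residual sum of squares and
$\omega_A=1+\|\hat b\|^2$, with $\omega_A=1$ if $d=0$. So these two variables
are independent, $\E[\kappa_A^2]\le\ell(\ell+2)$ and
$$\E\Big[\frac{\omega_A^2}{\kappa_A^2}\Big]
=\frac{(\ell-1)(\ell-3)}{(\ell-d-1)(\ell-d-3)}\times\frac1{(\ell-d-2)(\ell-d-4)}
\le\frac{(\ell-1)(\ell-3)}{(\ell-a-4)^4}.$$
Since $\E[1/\RSS(A)]\le\sigma_j^{-2}$, the measure~\eqref{tilt} is almost
surely finite.

Let $\gamma=\int L(A)^{-1}\rho(dA)$ and let $\rho'$ be the probability measure
$\rho(dA)/(\gamma L(A))$. Given the observations, the expectation of
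$|\hat u_{\hat A}|_C^2$ is
$$\frac{\int(\omega_A/\kappa_A)\,\rho(dA)}{\gamma\int\kappa_A^{-1}\,\rho'(dA)}
\le\frac1\gamma\int\frac{\omega_A}{\kappa_A}\,\rho(dA)\int\kappa_{A'}\,\rho'(dA'),$$
by Jensen's inequality. For any fixed $A$ and $A'$, the Cauchy--Schwarz
inequality and the bound $\ell(\ell+2)(\ell-1)(\ell-3)\le\ell^4$ give
$\E[\omega_A\kappa_{A'}/\kappa_A]\le\ell^2/(\ell-a-4)^2$. We conclude by
Fubini's theorem.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

We may assume that $\delta\le1/2$. We fix an integer $r>3/\delta$ such that
$(1-1/r)(1-3/(r\delta))\ge1/K$. We take $\ell=\lceil n/r\rceil$, the
weights~\eqref{default}, and $n_0=\max\{r(2r+6),20K/\delta\}$.

If $n\ge n_0$, then $\ell\ge2r+6$ and $2\ell\le3n/r$. For $d\le(1-\delta)n$ we
get
$$\tau(n-2\ell-d)\ge\tau(n-d)\Big(1-\frac3{r\delta}\Big)\ge\frac{n-d}K\ge20.$$
So~\eqref{cond} holds. Since $\log\binom{p-1}d\le d\log(ep/d)$, we have for
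$|S|=d$
$$(n-d)\,x_j(S)\le2Kd\log(ep/d)+K\big(2(d+1)\log2+(d+2)\log(er)+13\big)+3r(r+3).$$
Hence $x_j(S)\le y(|S|)$ for a suitable $c$. As $y$ is non-decreasing on
$\{0,\ldots,D_\M\}$, the bound~\eqref{oracle2} follows from~\eqref{column}.

When $p>n\ge3$, Condition~\eqref{oldcond} implies $1\le D_\M\le n/10$ and
$p\le e^{n/2}$. Only the case $n<n_0$ remains, and a crude bound is enough. We
apply Lemma~\ref{refit} to the whole sample, with $a=D_\M$ and with $\rho$
uniform on the spaces $\ee_j+\mathrm{span}\{\ee_i,\,i\in S\}$, $S\in\M_j$.
Since $D_\M+4\le n/2$, we get
$\E[|\hat u_{\hat A}|_C^2]\le2^{p+2}\sigma_{j,S}^2$ for all $S\in\M_j$. As
$p\le e^{n_0/2}$, we can enlarge $c$ so that
$2^{p+2}\le e^{c/n_0}\le e^{y(|S|)}$, and~\eqref{oracle2} follows as
before.\qed

\subsection{Proof of Theorem~\ref{main}}

Inequality~\eqref{oracle} is obtained by summing~\eqref{column} over $j$. To
prove~\eqref{column}, we fix $j$ and $S\in\M_j$, and we set
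$$d=|S|,\qquad\Delta=\Delta_j(S),\qquad t_0=\ell+d,\qquad t_1=n-\ell,\qquad k=t_1-t_0\ge20.$$
All sums and products over $t$ run from $t_0$ to $t_1-1$. We first reduce the
problem to a bound on
$$G=\Big(\prod_th(\mu_t)\Big)^{-1/k}.$$
Then we compare $G$ with a ratio of marginal likelihoods in the model $S$,
whose law is explicit.

\medskip\noindent{\bf a. From the risk to $\E[G]$.}
We condition on $X_1,\ldots,X_{n-\ell}$, and we apply Lemma~\ref{refit} with
$a=r-1$ and Lemma~\ref{hull} with $\mu=\bar\mu$. Since $(r+3)/\ell\le1/2$ and
$(1-y)^{-2}\le e^{3y}$ on $[0,1/2]$, we obtain
$$\E\big[|\hat u_{\hat A}|_C^2\big]\le e^{3(r+3)/\ell}\,\E\big[1/h(\bar\mu)\big].$$
Recall that $n-2\ell=k+d$. The concavity and positivity of $h$, followed by the
inequality of arithmetic and geometric means, give
$$h(\bar\mu)\ge\frac1{k+d}\sum_th(\mu_t)\ge\frac k{k+d}\,G^{-1}.$$
Therefore
\begin{equation}\label{stepa}
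\E\big[|\hat u_{\hat A}|_C^2\big]\le e^{3(r+3)/\ell+d/k}\,\E[G].
\end{equation}

\medskip\noindent{\bf b. From $G$ to the model $S$.}
Let $z_t$ achieve the minimum in $h(\mu_t)$. We minimize a continuous function
on a compact set, so $z_t$ can be chosen as a measurable function of
$X_1,\ldots,X_t$. The variables $g_t=z_t^TX_{t+1}$ are then independent and
standard Gaussian, and $Y_2=\sum_tg_t^2$ has law $\chi^2(k)$. By
Lemma~\ref{gauss} and Jensen's inequality,
$$\E\big[q_t\,e^{\tau g_t^2/2}\mid X_1,\ldots,X_t\big]
\le\int Q_{z_t}(v)^{-\tau/2}\,d\mu_t\le h(\mu_t)^{\tau/2}.$$
By successive conditioning, the variable
$$W=\prod_tq_t\,e^{\tau g_t^2/2}\,h(\mu_t)^{-\tau/2}=G^{\tau k/2}\,e^{\tau Y_2/2}\prod_tq_t$$
fulfills $\E[W]\le1$. The update~\eqref{update} preserves the total mass of the
weights, so
$$e^{-\Delta}\prod_t\frac{q_{t,S}}{q_t}=\pi_{t_1}(S)\le1.$$
The last two displays yield
\begin{equation}\label{stepb}
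G\le e^{2\Delta/(\tau k)}\,W^{2/(\tau k)}\,e^{-Y_2/k}\Big(\prod_tq_{t,S}\Big)^{-2/(\tau k)}.
\end{equation}

\medskip\noindent{\bf c. Computation of $\prod_tq_{t,S}$.}
With $v$ and $b$ related as in~\eqref{nu}, we have
$$\sum_{i\le t}(v^TX_i)^2=R_{t,S}+(b-\hat b_{t,S})^T\Phi_{t,S}(b-\hat b_{t,S}).$$
Hence, under $\nu_{t,S}$, the pair $(b,s)$ has the density
$I_t^{-1}s^{-1-(1-\tau)d}\prod_{i\le t}f_s(v^TX_i)^\tau$, where
$$I_t=\frac12\Big(\frac{2\pi}\tau\Big)^{d/2}(\det\Phi_{t,S})^{-1/2}\,
\Gamma\Big(\frac{\tau(t-d)}2\Big)\Big(\frac{\tau R_{t,S}}2\Big)^{-\tau(t-d)/2}.$$
It follows that $q_{t,S}=I_{t+1}/I_t$, and so $\prod_tq_{t,S}=I_{t_1}/I_{t_0}$.

The residual of the regression of $\x^{(j)}$ on $(\x^{(i)})_{i\in S}$ has law
$\NN(0,\sigma_{j,S}^2)$ and is independent of these regressors. This is true
whether or not $S$ contains the neighbors of $j$ in $\g$. By Cochran's theorem,
$$R_{t_0,S}=\sigma_{j,S}^2Y_0\quad\text{and}\quad R_{t_1,S}=\sigma_{j,S}^2(Y_0+Y_1),
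\qquad\text{with }Y_0\sim\chi^2(\ell),\ Y_1\sim\chi^2(k).$$
We set $\Lambda=\det\Phi_{t_1,S}/\det\Phi_{t_0,S}$, $a_0=\tau\ell/2$ and
$a_1=\tau(\ell+k)/2$. Integrating (F3) gives
$$\frac{\Gamma(a_0)}{\Gamma(a_1)}\le\frac{a_1}{a_0}\,e^{a_1-a_0}\,a_0^{a_0}\,a_1^{-a_1}.$$
Since $a_1-a_0=\tau k/2$ and $a_1/a_0\le n/\ell$, we get
$$\Big(\frac{I_{t_0}}{I_{t_1}}\Big)^{2/(\tau k)}\le e\,\sigma_{j,S}^2\,\Lambda^{1/(\tau k)}
\Big(\frac n\ell\Big)^{2/(\tau k)}
\bigg[\Big(\frac{Y_0+Y_1}{\ell+k}\Big)^{\ell+k}\Big(\frac\ell{Y_0}\Big)^\ell\bigg]^{1/k}.$$
As $y\le e^{y-1}$, the expression in square brackets is at most
$e^{Y_1-k}U^2$, where
$$U=e^{(Y_0-\ell)/2}(\ell/Y_0)^{\ell/2}.$$
Inserting this in~\eqref{stepb}, we arrive at
\begin{equation}\label{stepc}
G\le\sigma_{j,S}^2\exp\Big(\frac{2\Delta+2\log(n/\ell)}{\tau k}\Big)\times
W^{\frac2{\tau k}}\;\Lambda^{\frac1{\tau k}}\;U^{\frac2k}\;e^{Y_1/k-1}\;e^{1-Y_2/k}.
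\end{equation}

\medskip\noindent{\bf d. Upper bound on $\E[G]$.}
We know that $\E[W]\le1$, and we now bound a moment of each of the four other
random factors.

\noindent{\it The factor $\Lambda$.} The inverse of a $\mathrm{Beta}(a,b)$
variable has mean $1+b/(a-1)$. By (F2),
$$\E[\Lambda]=\prod_{i=1}^d\Big(1+\frac k{t_0-i-1}\Big)\le\Big(\frac n{\ell-1}\Big)^d.$$

\noindent{\it The factor $U$.} The variable $\log U$ is the Cram\'er transform
of the $\chi^2(\ell)$ law, evaluated at $Y_0$. Chernoff's bound on each tail
gives $\p(U\ge y)\le2/y$. Thus
$$\E[U^{1/2}]\le\int_0^\infty\min(1,2y^{-2})\,dy=2\sqrt2.$$

\noindent{\it The exponential factors.} For $0\le y<1$, we have
$-\log(1-y)\le y+y^2/(2(1-y))$ and $\log(1+y)\ge y-y^2/2$. Hence
$$\E\big[e^{4(Y_1/k-1)}\big]=e^{-4}(1-8/k)^{-k/2}\le e^{16/(k-8)},\qquad
\E\big[e^{4(1-Y_2/k)}\big]=e^4(1+8/k)^{-k/2}\le e^{16/k}.$$

We apply H\"older's inequality to $W$, $\Lambda$, $U^{1/2}$, $e^{4(Y_1/k-1)}$
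and $e^{4(1-Y_2/k)}$, raised to the powers $2/(\tau k)$, $1/(\tau k)$, $4/k$,
$1/4$ and $1/4$. These powers sum to at most $10/k+1/2\le1$, and no
independence is required. For $k\ge20$, we have
$$\frac{4\log(2\sqrt2)}k+\frac4{k-8}+\frac4k\le\frac{15}k,$$
so~\eqref{stepc} gives
\begin{equation}\label{stepd}
\E[G]\le\sigma_{j,S}^2\exp\Big(\frac{2\Delta+2\log(n/\ell)+d\log(n/(\ell-1))+15}{\tau k}\Big).
\end{equation}

\medskip\noindent{\bf e. Conclusion.}
Since $\ell-1\ge r$, we have $\tau+\log(\ell/(\ell-1))\le1$. Therefore
$$\tau d+d\log\frac n{\ell-1}+2\log\frac n\ell+15\le(d+2)\log\frac{en}\ell+13.$$
Combining~\eqref{stepa} and~\eqref{stepd}, we obtain
$\E[|\hat u_{\hat A}|_C^2]\le\sigma_{j,S}^2e^{x_j(S)}$. By~\eqref{pyth}, this
is~\eqref{column}.\qed

\subsection{Proof of Proposition~\ref{lower}}

\noindent{\bf a. From graphs to regression.}
Let $\beta=(\beta_2,\ldots,\beta_p)$ have at most $D$ non-zero coordinates and
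let $\lambda>0$. Take $\xi,\x^{(2)},\ldots,\x^{(p)}$ independent and standard
Gaussian, and set $\x^{(1)}=\lambda(\sum_{i\ge2}\beta_i\x^{(i)}+\xi)$. The
density of $\x$ is proportional to
$$\exp\bigg(-\frac12\sum_{i\ge2}y_i^2-\frac12\Big(\frac{y_1}\lambda-\sum_{i\ge2}\beta_iy_i\Big)^2\bigg).$$
The edges of $\g$ thus form a clique on the vertex $1$ and the support of
$\beta$, and $\deg(\g)\le D$. We have $\sum_j\sigma_j^2\le\lambda^2+p-1$.
Observing the sample amounts to observing $(Y,Z)$. With
$\hat\beta_i=\hat\theta^{(1)}_i/\lambda$, the first column contributes
$\lambda^2\E[\|\hat\beta-\beta\|^2]$ to the MSEP. So
$\RR\ge\lambda^2\RR_0/(\lambda^2+p-1)$, and we let $\lambda\to\infty$.

To bound $\RR_0$ from below, we use the block structure of sparse superposition
codes~\cite{JB}. We form $D$ disjoint blocks of $B$ coordinates and draw
$J=(J_1,\ldots,J_D)$ uniformly in $\{1,\ldots,B\}^D$. The vector $\beta$ is
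null except at position $J_i$ of block $i$, for $i=1,\ldots,D$.

\medskip\noindent{\bf b. Proof of (i).}
Let $P=B^{2(1-\eps)D/n}-1$, and let $\beta=\beta_J$ have all its non-zero
coordinates equal to $\sqrt{P/D}$. Given $(Y,Z)$, draw $J'$ from the posterior
law of $J$, independently of $J$. Let $N$ be the number of blocks where $J$ and
$J'$ agree. The Bayes risk equals $P-\E[\beta_J^T\beta_{J'}]$, so
$$\RR_0\ge P\big(1-\E[N]/D\big)\ge P\big(1-\eps-\p(N\ge\eps D)\big).$$
It suffices to prove that $\p(N\ge\eps D)\le2\eps$.

Write $\phi_w$ for the density of $\NN(0,wI_n)$. For $T\subset\{1,\ldots,D\}$,
set
$$\mathcal L_T=B^{-D}\sum_{I}\frac{\phi_1(Y-Z\beta_I)}{\phi_{1+P}(Y)},$$
where the sum runs over the $I\in\{1,\ldots,B\}^D$ such that
$\{i:\ I_i=J_i\}=T$. The sum $\mathcal L=\sum_T\mathcal L_T$ is the density of
the law of $(Y,Z)$ with respect to the law under which $Y\sim\NN(0,(1+P)I_n)$
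is independent of $Z$. In particular, $\p(\mathcal L\le\eps)\le\eps$. Since
$y\le y^\eps$ on $[0,1]$ and $y\mapsto y^\eps$ is subadditive,
\begin{equation}\label{overlap}
\p(N\ge\eps D)=\E\bigg[\frac{\sum_{|T|\ge\eps D}\mathcal L_T}{\mathcal L}\bigg]
\le\eps+\eps^{-\eps}\sum_{|T|\ge\eps D}\E[\mathcal L_T^\eps].
\end{equation}

Fix $T$ and set $w=1+(1-|T|/D)P$. Let $Y^T$ denote here the vector $Y$ minus
the contribution of the blocks in $T$ to $Z\beta_J$. We condition on $J$, on
$\xi$ and on the $D$ columns of $Z$ selected by $J$. The other columns remain
independent and standard Gaussian, and the sum defining $\mathcal L_T$ has at
most $B^{D-|T|}$ terms. The conditional expectation of $\mathcal L_T$ is thus
at most
$$B^{-|T|}\,\frac{\phi_w(Y^T)}{\phi_{1+P}(Y)}
=B^{-|T|}\prod_{i=1}^n\varrho^{-1}e^{(g_i^2-\tilde g_i^2)/2},$$
where $\varrho^2=w/(1+P)$, $g=Y/\sqrt{1+P}$ and $\tilde g=Y^T/\sqrt w$. The
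pairs $(g_i,\tilde g_i)$ are independent and Gaussian, with unit variances and
correlation $\varrho$. A Gaussian integration and~\eqref{amgm} give
$$\E\big[e^{\eps(g_i^2-\tilde g_i^2)/2}\big]=(1-\eps^2+\eps^2\varrho^2)^{-1/2}\le\varrho^{-\eps^2}.$$
By~\eqref{amgm} again, $w\ge(1+P)^{1-|T|/D}$, which means that
$\varrho^{-n}\le B^{(1-\eps)|T|}$. The conditional Jensen inequality now yields
$$\E[\mathcal L_T^\eps]\le B^{-\eps|T|}\varrho^{-n\eps(1+\eps)}\le B^{-\eps^3|T|}.$$
The last sum in~\eqref{overlap} is then at most $(2B^{-\eps^4})^D\le\eps^2$.
Hence $\p(N\ge\eps D)\le2\eps$.

\medskip\noindent{\bf c. Proof of (ii).}
We now set $P=B^{2(1-\eps)D/(n-D)}\ge1$. The non-zero coordinate of block $i$
is $\sqrt{P/D}\,\zeta_i$, where the $\zeta_i$ are standard Gaussian and
independent of each other and of $(J,Z,\xi)$. Let $Z_J$ be the $n\times D$
matrix of the selected columns. Given $(J,Z)$, the vector $Y$ is Gaussian with
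covariance $I_n+(P/D)Z_JZ_J^T$. Unconditionally, its coordinates have variance
$1+P$. As the Gaussian law maximizes the entropy for a given variance, the
mutual information $\mathcal I$ between $J$ and $(Y,Z)$ fulfills
$$\mathcal I\le\frac n2\log(1+P)-\frac12\,\E\log\det\Big(\frac PD\,Z_J^TZ_J\Big).$$
Jensen's inequality gives $\E\log\chi^2(t)\ge-\log\E[1/\chi^2(t)]=\log(t-2)$
for $t\ge3$. By (F2) and $D\le n-2$, we get
$\E\log\det(Z_J^TZ_J)\ge\log D!\ge D\log(D/e)$. So
$$\mathcal I\le\frac{n-D}2\log P+\frac{n+D}2\le(1-\eps)D\log B+n.$$

Given an estimator $\hat\beta$, let $\hat J_i$ be a position in block $i$ where
its absolute value is largest. Let $E_i=\{\hat J_i\ne J_i\}$. Since the $J_i$
are independent, their mutual informations with $(Y,Z)$ sum to at most
$\mathcal I$. Fano's inequality in each block then gives
$$\frac1D\sum_{i=1}^D\p(E_i)\ge1-\frac{\mathcal I+D\log2}{D\log B}
\ge\eps-\frac{2n}{D\log B}\ge\frac\eps2.$$
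On $E_i$, the squared error in block $i$ is at least
$$\min_{y\ge0}\Big\{\big(\sqrt{P/D}\,|\zeta_i|-y\big)^2+y^2\Big\}=\frac{P\zeta_i^2}{2D}.$$
Moreover $\p(|\zeta_i|\le y)\le y$ for $y\ge0$. Taking $y=\p(E_i)/2$, we get
$\E[\zeta_i^2\mathbf 1_{E_i}]\ge\p(E_i)^3/8$. By convexity,
$$\E\big[\|\hat\beta-\beta\|^2\big]\ge\frac P{16D}\sum_{i=1}^D\p(E_i)^3\ge\frac{P\eps^3}{128},$$
which proves (ii).\qed

\subsection{Proof of Theorem~\ref{minimax}}

Set $\alpha_n=2D\log(p/D)/(n-D)$ and choose $\delta$ such that
$D\le(1-\delta)n$ for large $n$. For $K>1$, we apply Corollary~\ref{cor} to the
collection of all the graphs of degree at most $(1-\delta)n$. The choice $m=\g$
in~\eqref{oracle2} gives
$$\log(1+\RR_0)\le\log(1+\RR)\le y(D)=(K+o(1))\,\alpha_n.$$
Since $K>1$ is arbitrary, it remains to prove that
$\liminf\log(1+\RR_0)/\alpha_n\ge1$.

By passing to a subsequence, we may assume that $D/n$ converges. We fix
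$\eps\in(0,1/3)$ and note that $\log B\sim\log(p/D)\to\infty$. If $D/n\to0$,
Proposition~\ref{lower}\,(i) and~\eqref{amgm} give, for large $n$,
$$\log(1+\RR_0)\ge(1-3\eps)(1-\eps)\frac{2D\log B}n\sim(1-3\eps)(1-\eps)\,\alpha_n.$$
If $D/n$ has a positive limit, then $D\log(B)/n$ and $\alpha_n$ tend to
infinity. In this case, Proposition~\ref{lower}\,(ii) gives
$\log(1+\RR_0)\ge(1-\eps-o(1))\alpha_n$. Letting $\eps\to0$
proves~\eqref{exact} for both $\RR$ and $\RR_0$.

Finally, if $D\log(p/D)/n$ is bounded, then $D/n\to0$. The second statement
follows, because $e^{a_n}-1\sim e^{b_n}-1$ whenever $a_n$ and $b_n$ are
equivalent, positive and bounded.\qed

\begin{thebibliography}{99}
\small
\bibitem{An} T.\,W. Anderson. {\it An Introduction to Multivariate Statistical Analysis}, 3rd ed. Wiley, 2003.
\bibitem{Au} J.-Y. Audibert. Progressive mixture rules are deviation suboptimal. {\it NIPS}, 2007.
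\bibitem{Ba} A.\,R. Barron. Are Bayes rules consistent in information? In {\it Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{Be} P.\,C. Bellec. Optimal bounds for aggregation of affine estimators. {\it Ann. Statist.} 46, 2018.
\bibitem{BP} J.\,O. Berger and L.\,R. Pericchi. The intrinsic Bayes factor for model selection and prediction. {\it J. Amer. Statist. Assoc.} 91, 1996.
\bibitem{Ca} O. Catoni. {\it Statistical Learning Theory and Stochastic Optimization}. Lecture Notes in Math. 1851, Springer, 2004.
\bibitem{FSSW} Y. Freund, R.\,E. Schapire, Y. Singer and M.\,K. Warmuth. Using and combining predictors that specialize. {\it STOC}, 1997.
\bibitem{GL} S. Ga\"iffas and G. Lecu\'e. Hyper-sparse optimal aggregation. {\it J. Mach. Learn. Res.} 12, 2011.
\bibitem{Ge} S. Gerchinovitz. Sparsity regret bounds for individual sequences in online linear regression. {\it J. Mach. Learn. Res.} 14, 2013.
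\bibitem{G08} C. Giraud. Estimation of Gaussian graphs by model selection. {\it Electron. J. Stat.} 2, 542--563, 2008.
\bibitem{GHV} C. Giraud, S. Huet and N. Verzelen. Graph selection with GGMselect. {\it Stat. Appl. Genet. Mol. Biol.} 11, 2012.
\bibitem{GGWM} Y. Guo, S. Ghosh, H. Weng and A. Maleki. A note on the minimax risk of sparse linear regression. arXiv:2405.05344, 2024.
\bibitem{HRW} M.\,M. H{\o}gsgaard, P. Rebeschini and T. Wegel. Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247, 2026.
\bibitem{JB} A. Joseph and A.\,R. Barron. Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity. {\it IEEE Trans. Inform. Theory} 58, 2012.
\bibitem{JRT} A. Juditsky, P. Rigollet and A.\,B. Tsybakov. Learning by mirror averaging. {\it Ann. Statist.} 36, 2008.
\bibitem{LM} G. Lecu\'e and S. Mendelson. Aggregation via empirical risk minimization. {\it Probab. Theory Related Fields} 145, 2009.
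\bibitem{LB} G. Leung and A.\,R. Barron. Information theory and mixing least-squares regressions. {\it IEEE Trans. Inform. Theory} 52, 2006.
\bibitem{LBM} C. Luneau, J. Barbier and N. Macris. Information theoretic limits of learning a sparse rule. arXiv:2006.11313, 2020.
\bibitem{MB} N. Meinshausen and P. B\"uhlmann. High-dimensional graphs and variable selection with the Lasso. {\it Ann. Statist.} 34, 2006.
\bibitem{Me} S. Mendelson. On aggregation for heavy-tailed classes. {\it Probab. Theory Related Fields} 168, 2017.
\bibitem{Pi} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. {\it S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.
\bibitem{RXZ} G. Reeves, J. Xu and I. Zadik. The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046, 2019.
\bibitem{RT} P. Rigollet and A.\,B. Tsybakov. Exponential screening and optimal rates of sparse estimation. {\it Ann. Statist.} 39, 2011.
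\bibitem{SC} W. Su and E. Cand\`es. SLOPE is adaptive to unknown sparsity and asymptotically minimax. {\it Ann. Statist.} 44, 2016.
\bibitem{V10} N. Verzelen. High-dimensional Gaussian model selection on a Gaussian design. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 46, 2010.
\bibitem{V12} N. Verzelen. Minimax risks for sparse regressions: ultra-high dimensional phenomenons. {\it Electron. J. Stat.} 6, 2012.
\bibitem{Ya} Y. Yang. Adaptive regression by mixing. {\it J. Amer. Statist. Assoc.} 96, 2001.
\bibitem{Zh} T. Zhang. From $\eps$-entropy to KL-entropy: analysis of minimum information complexity density estimation. {\it Ann. Statist.} 34, 2006.
\end{thebibliography}

\end{document}
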